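\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\leqt}{\mathrel{<\!:}}
\newcommand{\fsub}{\ensuremath{\mathsf{F}_{<:}}}
\newcommand{\ftop}{\ensuremath{\mathsf{F}_{<:}^{\top}}}
\newcommand{\fkt}{\ensuremath{\mathsf{F}_{<:}^{K\top}}}
\newcommand{\NL}{\ensuremath{\mathsf{NL}}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\topp}{\mathsf{top}}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\up}{{\uparrow}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Typechecking Bounded Quantification,\\ in Nondeterministic Logarithmic Space}
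\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
System \ftop\ is a variant of System \fsub\ in which subtyping is decidable, but a typable term need not have a minimal type. Laird proved that typechecking is decidable for its $\beta$-normal terms, and for all of its terms in an extension with a second quantifier. Xiao and Sun have since given a polynomial-time procedure for the original system. We determine the complexity of all three problems: each is \NL-complete.

We reduce typechecking to a form of subtyping which proceeds in stages, separated by substitutions and by the forgetting of bounds. A solution must choose, at occurrences of type variables, between the bound of the variable and the type that instantiates it. We show that there is a best way to make all of these choices, and that each of them can be recovered from a graph reachability problem. Thus typechecking in System \ftop\ has the same complexity as subtyping, despite the missing minimal types.
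\end{abstract}

\section{Introduction}

A bounded quantifier $\forall(X\leqt S).T$ describes programs that are generic in the subtypes of $S$ \cite{CW}. Much depends on the rule by which two such types are compared. The rule of System \fsub\ \cite{CG} makes subtyping, and with it typechecking, undecidable \cite{P}. The rule of Kernel \fsub\ \cite{CW} requires the two bounds to be equal, and admits a polynomial-time subtyping algorithm \cite{G}. Castagna and Pierce's System \ftop\ \cite{CP} allows the bounds to differ, but forgets them when comparing the bodies. Its subtyping relation is easily decided. However, Ghelli observed that its terms need not have minimal types, so the usual typechecking algorithm is incomplete, and decidability of typechecking was left open \cite{CP2}.

Laird \cite{L} recovered minimal types by passing to an extension with two quantifiers, System \fkt. He proved that checking \ftop-terms against \ftop-types in the extension is decidable \cite[Proposition 8.5]{L}, and deduced decidability for the $\beta$-normal terms of System \ftop\ itself \cite[Corollary 8.6]{L}. On terms with redexes the extension is not conservative. Recently Xiao and Sun \cite{XS} have proved decidability for all terms of System \ftop, both by computing a finite basis for the types of a term and by propagating the target type backwards through it. They also prove a quartic bound on the work done by a word-RAM implementation.

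We determine the complexity exactly. \emph{Typechecking arbitrary terms of System \ftop\ is complete for nondeterministic logarithmic space} (Theorem~\ref{main}), and so are the two problems decided by Laird (Theorems~\ref{main} and~\ref{kt}). In particular, typechecking lies in $\mathsf{NC}^2$ and can be done deterministically in space $O(\log^2 n)$. The lower bound already holds for subtyping without quantifiers, and is simple. The work is in the upper bound.

There are two obstacles to it. The types of subterms may be exponentially large, so we have to navigate them by pointers into the input. More seriously, the absence of minimal types introduces choices. A type variable which is later instantiated may be replaced either by its instance, which is the more precise type, or by its bound, which is available earlier, before other bounds have been forgotten. These choices alternate with the branching of types, whereas a nondeterministic logarithmic-space machine can follow only one branch. We show that there is a greatest consistent way to make the choices, and that whenever one of them is forced, it is forced by a single sequence of obligations. Such a sequence is a path in a graph.

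Our starting point, the description of the types of a term in Section~\ref{types}, is a variant of the structured families and the rectangularity lemma of Xiao and Sun \cite[Section 5.1]{XS}. Performing the substitutions in a description gives Laird's minimal type. Treating subtyping as a search for a failing branch is a standard technique \cite{KPS}, and the existence of a greatest solution is the phenomenon familiar from max-closed constraints \cite{JC}. The characterization of typing by schedules and its reduction to reachability (Sections~\ref{solving} and~\ref{reach}) are, to our knowledge, new.

\section{Background: Subtyping and Typing in System \ftop}

The types and terms of System \ftop\ are given by the grammars
\[
T::=\top \mid X \mid T\to T \mid \forall(X\leqt T).T
\qquad
t::=\topp\mid x\mid \lambda(x:T).t\mid \Lambda(X\leqt T).t\mid t\,t\mid t\{T\}
\]
up to $\alpha$-conversion. A context $\Theta$ is a sequence of declarations $X\leqt T$ and $x:T$ of distinct variables, each mentioning only earlier ones. We write $\Theta(X)$ and $\Theta(x)$ for the declared types, and disregard term variables in subtyping judgments. A \emph{$\Theta$-type} is one whose free variables are declared in $\Theta$. The rules are in Tables~\ref{subrules} and~\ref{tyrules}. \emph{Typechecking} asks whether a given judgment $\Theta\vdash t:T$ is derivable. \emph{Typability} is the special case $T=\top$.

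\begin{table}[t]
\small
\begin{gather*}
\frac{}{\Theta\vdash T\leqt\top}\ \mathsf{Top}\qquad
\frac{}{\Theta\vdash X\leqt X}\ \mathsf{Refl}\qquad
\frac{\Theta\vdash\Theta(X)\leqt T}{\Theta\vdash X\leqt T}\ \mathsf{Var}\\[2mm]
\frac{\Theta\vdash T_0\leqt S_0\quad\Theta\vdash S_1\leqt T_1}{\Theta\vdash S_0\to S_1\leqt T_0\to T_1}\ {\to}\qquad
\frac{\Theta\vdash T_0\leqt S_0\quad\Theta,X\leqt\top\vdash S_1\leqt T_1}{\Theta\vdash\forall(X\leqt S_0).S_1\leqt\forall(X\leqt T_0).T_1}\ \forall\text{-}\mathsf{Top}
\end{gather*}
\caption{Algorithmic Subtyping Rules for System \ftop}\label{subrules}
\end{table}

\begin{table}[t]
\small
\begin{gather*}
\frac{}{\Theta\vdash\topp:\top}\qquad
\frac{}{\Theta\vdash x:\Theta(x)}\qquad
\frac{\Theta\vdash t:S\quad\Theta\vdash S\leqt T}{\Theta\vdash t:T}\\[2mm]
\frac{\Theta,x:S\vdash t:T}{\Theta\vdash\lambda(x:S).t:S\to T}\qquad
\frac{\Theta\vdash r:S\to T\quad\Theta\vdash u:S}{\Theta\vdash r\,u:T}\\[2mm]
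\frac{\Theta,X\leqt B\vdash t:T}{\Theta\vdash\Lambda(X\leqt B).t:\forall(X\leqt B).T}\qquad
\frac{\Theta\vdash r:\forall(X\leqt B).T\quad\Theta\vdash S\leqt B}{\Theta\vdash r\{S\}:T[S/X]}
\end{gather*}
\caption{Typing Rules for System \ftop}\label{tyrules}
\end{table}

\begin{proposition}[Castagna and Pierce \cite{CP}]\label{cp}
The rules of Table~\ref{subrules} generate the subtyping relation of System \ftop, which is reflexive and transitive. The search which always applies the first applicable rule terminates, and decides this relation.
\end{proposition}

Let $\Theta^*(T)$ be the result of replacing $T$ by its bound until it is no longer a variable. We use the following consequences of the rules under the name of \emph{inversion}:
\begin{itemize}
\item A subtype of a variable is a variable. If $X\leqt T$ and $T\neq X$ then $\Theta(X)\leqt T$.
\item If $T$ is not a variable, then $S\leqt T$ if and only if $\Theta^*(S)\leqt T$.
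\item A supertype of a non-variable is either $\top$, or has the same outer constructor and components related as in the last two rules.
\end{itemize}
Declarations on which the two types do not depend may be added or removed freely.

A substitution $\sigma$ of $\Theta'$-types for the variables of $\Theta$ is \emph{admissible} if $\Theta'\vdash X\sigma\leqt\Theta(X)\sigma$ for each $X$. An induction on derivations shows that $\Theta\vdash S\leqt T$ then implies $\Theta'\vdash S\sigma\leqt T\sigma$. In particular, subtyping is preserved when a bound $\top$ is replaced by another bound.

The following example, in the spirit of those of Ghelli and Laird, shows the choice with which we shall be concerned.

\begin{example}\label{ex}
In the context $X\leqt\top,\ b:\forall(W\leqt\top).W$, consider
\[
\bigl(\Lambda(Y\leqt X\to\top).\,\Lambda(Z\leqt X).\,b\{Y\}\bigr)\{X\to X\}.
\]
If we keep the type $Y$ of $b\{Y\}$ until it is instantiated, we obtain the type $\forall(Z\leqt X).X\to X$. If instead we replace $Y$ by its bound while the assumption $Z\leqt X$ is still available, we obtain $\forall(Z\leqt X).Z\to\top$. Proposition~\ref{equiv} will show that the two cannot be combined to give $\forall(Z\leqt X).Z\to X$.
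\end{example}

\subsection{Subtyping Compressed Types}

Inputs are syntax trees, written as strings, and reductions are in logarithmic space. The class \NL\ is closed under complement \cite{I,S}, and so contains every problem decided in deterministic logarithmic space with an oracle in \NL.

A \emph{compressed} type or judgment is one written with the help of an acyclic list of definitions $X:=S$, and it stands for the result of unfolding them. The free variables of $S$ must be context variables or other defined variables, so unfolding never introduces a variable bound by an enclosing quantifier.

\begin{lemma}\label{compressed}
Validity of compressed subtyping judgments is in \NL.
\end{lemma}
\begin{proof}
By Proposition~\ref{cp}, a judgment is invalid exactly when some branch of the search reaches a judgment to which no rule applies. We guess this branch, keeping one pointer into the input for each side. At a defined variable, or a context variable to which $\mathsf{Var}$ is applied, the pointer jumps to the root of its definition or bound. Quantified variables all have bound $\top$, and the bodies of quantifiers are entered simultaneously on the two sides. So two occurrences of quantified variables are equal exactly when they have the same de Bruijn index, which can be read off the input.
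\end{proof}

\section{From Typing to Staged Subtyping}

\subsection{The Types of a Term}\label{types}

Write $\Ty(t)$ for the set of types of $\Theta\vdash t$, and $\up$ for upward closure under subtyping. An \emph{upset} is a nonempty, upward closed set of types. We form new upsets by
\begin{align*}
A\Rightarrow\D&=\{\top\}\cup\{A'\to T\mid A'\leqt A,\ T\in\D\},\\
\Pi(X\leqt B).\D&=\{\top\}\cup\{\forall(X\leqt B').T\mid B'\leqt B,\ T\in\D\},\\
\D[\sigma]&=\up\{T\sigma\mid T\in\D\}.
\end{align*}
In the second line $\D$ is an upset over $\Theta,X\leqt B$, and in the third $\sigma$ is admissible. Since admissible substitutions preserve subtyping,
\begin{equation}\label{push}
(\up M)[\sigma]=\up(M\sigma),\qquad
(A\Rightarrow\D)[\sigma]=A\sigma\Rightarrow\D[\sigma],\qquad
\D[\sigma][\sigma']=\D[\sigma\sigma'].
\end{equation}
There is no such law for $\Pi$. By inversion, the members of $(\Pi(X\leqt B).\D)[\sigma]$ other than $\top$ are the types
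\begin{equation}\label{members}
\forall(X\leqt B').T'\quad\text{such that } B'\leqt B\sigma\text{ and }\Theta,X\leqt\top\vdash T\sigma\leqt T'\text{ for some }T\in\D.
\end{equation}
A \emph{description} is an expression generated by
\[
\N::=\up M\ \mid\ A\Rightarrow\N\ \mid\ (\Pi(Z\leqt B).\N)[\sigma].
\]
We use (\ref{push}) to rewrite $\N[\sigma]$ as a description. The next lemma then computes a description of $\Ty(t)$ for every typable $t$.

\begin{lemma}\label{descr}
We have $\Ty(x)=\up\Theta(x)$ and $\Ty(\topp)=\up\top$. Suppose $\Ty(r)$ is given by a description.
\begin{enumerate}
\item $\Ty(\lambda(x:A).r)=A\Rightarrow\Ty(r)$ and $\Ty(\Lambda(X\leqt B).r)=\Pi(X\leqt B).\Ty(r)$.
\item Suppose $\Ty(r)=A\Rightarrow\N$, or $\Ty(r)=\up M$ with $\Theta^*(M)=A\to T$ and $\N=\up T$. Then $r\,u$ is typable if and only if $A\in\Ty(u)$, in which case $\Ty(r\,u)=\N$.
\item Suppose $\Ty(r)=(\Pi(X\leqt B).\N)[\sigma]$. Then $r\{S\}$ is typable if and only if $S\leqt B\sigma$, in which case $\Ty(r\{S\})=\N[\sigma,S/X]$.
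\item Suppose $\Ty(r)=\up M$ with $\Theta^*(M)=\forall(X\leqt B).T$. Then $r\{S\}$ is typable if and only if $S\leqt B$, in which case $\Ty(r\{S\})=\up T[S/X]$.
\end{enumerate}
In the remaining cases, $r\,u$ and $r\{S\}$ are not typable.
\end{lemma}
\begin{proof}
The set of types of a term is the upward closure of the set of conclusions of the rule for its outer constructor. With inversion, this gives the first sentence and (i). For $\Lambda$ we use that subtyping under $X\leqt\top$ implies subtyping under $X\leqt B$. In (ii), the arrow types of $r$ are exactly the $A'\to T'$ with $A'\leqt A$ and $T'\in\N$, and the claim follows.

In (iii), the quantified types of $r$ are those in (\ref{members}). One of them accepts $S$ if and only if $S\leqt B\sigma$, and then $(\sigma,S/X)$ is admissible. Each result $T'[S/X]$ is a supertype of some $T\sigma[S/X]$ with $T\in\N$, and each $T\sigma[S/X]$ is itself a result. Case (iv) is the same argument applied to the supertypes of $\forall(X\leqt B).T$. In the remaining cases $r$ has no type of the required form.
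\end{proof}

\subsection{Stages}

Each $\Pi$ in a description forgets a bound and is followed by a substitution. We now isolate this pattern.

\begin{definition}
A \emph{staging} consists of contexts $\Theta_0,\dots,\Theta_m$ of the form
\[
\Theta_i=\Theta_{i+1},\ \Delta_i,\ Z_i\leqt B_i\qquad(i<m),
\]
and admissible substitutions $\sigma_i$ from $\Theta_{i+1},\Delta_i$ to $\Theta_{i+1}$ which fix the variables of $\Theta_{i+1}$. The variables of the $\Delta_i$ are \emph{parameters}, and the $Z_i$ are \emph{sealed}. A variable $X$ in $\Delta_i$, or $X=Z_i$, has \emph{index} $k(X)=i$. All other variables have index $m$.
\end{definition}

We extend each $\sigma_i$ by the identity, and put $A^{(j)}=A\sigma_0\cdots\sigma_{j-1}$. At stage $j$ there are two contexts, in which the bounds of $Z_0,\dots,Z_{j-1}$ are respectively forgotten and retained:
\[
\Phi_j=\Theta_j,\,Z_{j-1}\leqt\top,\dots,Z_0\leqt\top,\qquad
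\Gamma_j=\Theta_j,\,Z_{j-1}\leqt B_{j-1}^{(j)},\dots,Z_0\leqt B_0^{(j)}.
\]
All of these contexts may be silently extended by fresh \emph{local} variables with bound $\top$, as happens when we enter the body of a quantifier. We write $\leqt^+$ for $\leqt$, and $\leqt^-$ for its converse.

\begin{definition}
Let $\eps\in\{+,-\}$, let $A$ be a $\Theta_s$-type and let $U$ be a $\Phi_m$-type. We write $A\leadsto^\eps_s U$ if there is a \emph{chain} of types $V_s,\dots,V_m=U$ with
\[
\Phi_s\vdash A\leqt^\eps V_s\qquad\text{and}\qquad\Phi_{j+1}\vdash V_j\sigma_j\leqt^\eps V_{j+1}\quad(s\le j<m).
\]
The \emph{staged problem} with \emph{source} $A$, \emph{target} $U$ and \emph{polarity} $\eps$ asks whether $A\leadsto^\eps_0U$.
\end{definition}

If $U$ does not mention $Z_0,\dots,Z_{s-1}$, we can remove these variables from a chain by substituting $\top$ for them. In that case $A\leadsto_s^\eps U$ is a staged problem over the staging $\Theta_s,\dots,\Theta_m$.

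A description produced by Lemma~\ref{descr} determines a staging, with $\Theta_m$ the context of the term. It has the form $\N_m$, where $\N_i$ is a description over $\Theta_i$ and
\[
\N_0=A\Rightarrow\cdots\Rightarrow A'\Rightarrow\up M,\qquad
\N_{i+1}=A\Rightarrow\cdots\Rightarrow A'\Rightarrow(\Pi(Z_i\leqt B_i).\N_i)[\sigma_i],
\]
each with its own, possibly empty, list of argument types. For an upset $\D$ over $\Theta_i$, write $\D\leadsto_iU$ if $T\leadsto^+_iU$ for some $T\in\D$. Thus a $\Theta_m$-type $U$ belongs to $\N_m$ if and only if $\N_m\leadsto_mU$. We always have $\D\leadsto_i\top$. For other targets the relation decomposes as follows.

\begin{lemma}\label{decomp}
Let $U\ne\top$ mention no sealed variable of index less than $i$, or less than $i+1$ in (iii).
\begin{enumerate}
\item $\up M\leadsto_iU$ if and only if $M\leadsto_i^+U$.
\item $(A\Rightarrow\D)\leadsto_iU$ if and only if $U=U_0\to U_1$ with $A\leadsto_i^-U_0$ and $\D\leadsto_iU_1$.
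\item $(\Pi(Z_i\leqt B_i).\D)[\sigma_i]\leadsto_{i+1}U$ if and only if $U=\forall(Z_i\leqt U_0).U_1$ with $B_i\sigma_i\leadsto^-_{i+1}U_0$ and $\D\leadsto_iU_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is transitivity. By inversion, a positive chain from an arrow or quantified type to $U\neq\top$ consists of types with the same outer constructor. It therefore amounts to a negative chain of left components and a positive chain of right components. This gives (ii).

In (iii), remove the unused sealed variables as above. The bodies are compared under $Z_i\leqt\top$, which is how $Z_i$ is declared in $\Phi_{i+1},\dots,\Phi_m$. By (\ref{members}), the chain of bodies starts with a supertype of $T\sigma_i$ for some $T\in\D$, so it can be prefixed by $V_i=T$. Conversely, in a chain witnessing $\D\leadsto_iU_1$ we have $V_i\in\D$, so (\ref{members}) applies to the types at stage $i+1$.
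\end{proof}

\subsection{Reduction in Logarithmic Space}

A \emph{presentation} of a staged problem consists of:
\begin{itemize}
\item the variables of $\Theta_0$, with their bounds and indices, marked as parameters, sealed, or neither;
\item a definition of each parameter $Y$, from which $Y\sigma_{k(Y)}$ is obtained by unfolding the definitions of parameters with the same index;
\item the source and target, compressed using auxiliary definitions. Those used by the target must not mention sealed variables.
\end{itemize}
Regarding the parameters of index less than $j$ as defined variables gives compressed forms of $\Gamma_j$ and of the types $A^{(j)}$.

\begin{proposition}\label{reduce}
There is a logarithmic-space algorithm which, given $\Theta$, $t$ and $T$, either correctly rejects $\Theta\vdash t:T$, or outputs a list of compressed subtyping judgments and a list of presentations. If one of the judgments is invalid, the typing is not derivable. Otherwise the presentations are those of staged problems, and the typing is derivable if and only if all of these hold.
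\end{proposition}
\begin{proof}
We check scoping and rename bound variables apart. Each subterm $u$ is built from a variable or $\topp$, its \emph{head}, by a sequence of operations $o_1,\dots,o_n$, each of which is an abstraction or an application to a term or type. Lemma~\ref{descr} treats the description as a stack: an abstraction pushes a constructor, and an application pops one if there is one. So we match applications with earlier abstractions like brackets, which needs only a counter. We reject if a $\lambda$ is matched with a type application, or a $\Lambda$ with a term application. Call the unmatched operations \emph{free}. All free applications precede all free abstractions.

Each type application $o_l=\{S\}$ makes a definition $X:=S$. Here $X$ is the variable of the matching $\Lambda$, or a new variable $Y_l$ if $o_l$ is free. The variables of $S$ are in scope at $o_l$, and so are defined later or never. Hence the definitions are acyclic.

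Next we compute the \emph{tail}. This starts as the type of the head, and changes only at free applications. At a free application $o_l$, as long as the tail is a variable, we replace it by its definition if that was made before $o_l$, and otherwise by its bound. We reject unless the result is an arrow or a quantified type, as required by $o_l$. The new tail is its codomain, or its body with the bound variable renamed to $Y_l$. Thus the tail always lies on the rightmost branch of a type written in the input, and the constructors above it have been consumed by consecutive free applications. It is determined by a pointer and the number of the first of these applications, so it can be computed in logarithmic space.

By induction on $n$, Lemma~\ref{descr} and (\ref{push}) give the following description for a typable $u$. There is one constructor for each free abstraction. The variables of the free $\Lambda$'s, from the innermost outwards, are $Z_0,\dots,Z_{m-1}$. The context $\Delta_i$ declares the variables of the $\Lambda$'s which come after that of $Z_i$ and before the next free one, and $\sigma_i$ is the composite of their definitions. The type $M$ is the tail, and the argument types are the annotations of the free $\lambda$'s; in each of these we unfold the definitions made before the next free $\Lambda$, or all definitions if there is none. Likewise, the type against which Lemma~\ref{descr} checks the argument of an application $o_l$ is the annotation of the matching abstraction, or the left component of the type consumed by $o_l$, with the definitions made before $o_l$ unfolded.

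So each type application contributes a compressed subtyping judgment, and the validity of these judgments makes all the substitutions admissible. The remaining conditions have the form $U\in\Ty(u)$. There is one for each application $r\,u$, and one for $t$ and $T$. We decompose each of them by Lemma~\ref{decomp}, walking down the rightmost branch of $U$ alongside the free abstractions of $u$, outermost first. We unfold a defined variable whenever we meet one, finish on meeting $\top$, and reject if the constructors do not correspond. Quantified variables that we cross are renamed to the corresponding $Z_i$. As for the tail, a pointer and a counter determine this renaming. Each left component, and the final right component, is output as the target of a staged problem. The definitions used by these targets come from $r$, so they do not mention the $Z_i$.

Correctness follows from Lemmas~\ref{descr} and~\ref{decomp}, by induction on subterms.
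\end{proof}

\section{Solving Staged Problems}\label{solving}

Fix a staging. Write $\hat X$ for the bound of a variable in $\Theta_0$, and $\check Y=Y\sigma_{k(Y)}$ for the instance of a parameter. Define
\[
C\le^\eps_jD\quad\text{if and only if}\quad\Gamma_j\vdash C^{(j)}\leqt^\eps D^{(j)}.
\]
Since $\sigma_j$ is admissible from $\Gamma_j$ to $\Gamma_{j+1}$, these preorders increase with $j$. Moreover,
\begin{equation}\label{basic}
X\le^+_j\hat X\ \text{ for all }j,\qquad\text{and}\qquad\check Y\le^+_{k(Y)+1}\hat Y.
\end{equation}

A \emph{position} in a type is a path from its root, and $U_p$ is the subterm of $U$ at $p$. The root of a target has the polarity of the problem, and polarity is reversed on entering a domain or a bound. We omit $\eps$ when it is the polarity of the position under discussion. A position of the target is \emph{critical} if it is negative and holds a sealed variable.

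Chains can be built in the following four ways, where the source is always a $\Theta_s$-type.
\begin{itemize}
\item[(C1)] If $\hat X\leadsto^+_sU$ then $X\leadsto^+_sU$, since $\Phi_s\vdash X\leqt\hat X$.
\item[(C2)] If $\check Y\leadsto^\eps_{k(Y)+1}U$ then $Y\leadsto^\eps_sU$, by prefixing copies of $Y$ to the chain.
\item[(C3)] If source and target have the same outer constructor, chains for their components combine to a chain for the whole.
\item[(C4)] If $C^{(m)}=\top$ then $C\leadsto_s^-U$, by the chain $C^{(s)},\dots,C^{(m-1)},U$.
\end{itemize}
Away from critical positions, the stages impose no restriction.

\begin{lemma}\label{plain}
If $C$ is a $\Theta_s$-type, $U$ has no critical positions, and $C\le^\eps_mU$, then $C\leadsto^\eps_sU$.
\end{lemma}
\begin{proof}
We use induction on the derivation of $\Gamma_m\vdash C^{(m)}\leqt^\eps U$, and within that downward induction on $s$. If $C$ is a parameter, apply the hypothesis to $\check C$ and use (C2). Otherwise $C$ and $C^{(m)}$ have the same outer form, and we consider the last rule.
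\begin{itemize}
\item For $\mathsf{Refl}$, and for $\mathsf{Top}$ with $\eps=+$, use the constant chain $U$. For $\mathsf{Top}$ with $\eps=-$, use (C4).
\item For $\mathsf{Var}$ with $\eps=+$, use (C1). If $\eps=-$ then $U$ is a variable, and is not sealed. So $\hat U$ mentions no sealed variable, and $\Phi_m\vdash U\leqt\hat U$. Replace the last type in a chain to $\hat U$ by $U$.
\item For the other two rules, use (C3).\qedhere
\end{itemize}
\end{proof}

\subsection{Strategies and Schedules}

Fix a staged problem with source $A$ and target $U$. A position is \emph{inner} if it is a proper prefix of a critical one. Let $\T$ be the tree consisting of the root and the children of inner positions. Its leaves are the critical positions, and some others which we call \emph{plain}. The index $k(\ell)$ of a critical leaf is that of the variable $U_\ell$.

A \emph{state} is a pair $(C,s)$ in which $C$ is a $\Theta_s$-type. There are two kinds of \emph{move}:
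\[
\text{\emph{promotion}: }(X,s)\mapsto(\hat X,s),\qquad
\text{\emph{substitution}: }(Y,s)\mapsto(\check Y,k(Y)+1)\text{ for a parameter }Y.
\]
Every sequence of moves is finite, since a bound or an instance mentions only earlier variables.

\begin{definition}
A \emph{strategy} starts at the root of $\T$ in the state $(A,0)$. At a positive inner position $p$ it makes moves until the type is not a variable. At a negative one it may make only substitutions. Let $(H,s)$ be its \emph{final state} at $p$.
\begin{itemize}
\item If $H$ has the same outer constructor as $U_p$, the strategy proceeds to both children, with the corresponding components of $H$ and the same $s$. A bound variable of $H$ is renamed to that of $U_p$.
\item If $p$ is negative and $H=\top$, the strategy \emph{stops} at $p$.
\item Otherwise it \emph{fails}.
\end{itemize}
A critical leaf is \emph{hidden} if the strategy stops above it, or reaches it with a type $C$ such that $C^{(m)}=\top$. It is \emph{exposed} if it is reached and not hidden. The strategy \emph{wins} if it never fails, and
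\begin{itemize}
\item[(W1)] $C\le_mU_p$ at each plain leaf $p$ reached in state $(C,s)$;
\item[(W2)] $s\le k(\ell)$ and $C\le_{k(\ell)}U_\ell$ at each critical leaf $\ell$ exposed in state $(C,s)$.
\end{itemize}
The part of a strategy on a single branch of $\T$ is a \emph{play}.
\end{definition}

In Example~\ref{ex}, the source $Y$ is compared with the target $Z\to X$, and $k(Y)=k(Z)=0$. Promotion violates (W1) at the codomain, and substitution violates (W2) at the domain.

\begin{definition}
A \emph{schedule} is a function $f:\T\to\{0,\dots,m\}$ which is nondecreasing along branches. Its \emph{run} is the strategy which substitutes for a parameter $Y$ at $p$ exactly when $k(Y)<f(p)$. The schedule is a \emph{solution} if its run wins, and $f(\ell)\le k(\ell)$ for every leaf $\ell$ that the run exposes.
\end{definition}

Every state $(C,s)$ of the run at $p$ has $s\le f(p)$. We order schedules pointwise. For a set $K$ of critical leaves, the greatest schedule with $f(\ell)\le k(\ell)$ for all $\ell\in K$ is
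\[
f_K(p)=\min\bigl(\{m\}\cup\{k(\ell)\mid \ell\in K,\ p\text{ is a prefix of }\ell\}\bigr).
\]
All these notions also apply to the subtree at any position, with any source.

\begin{lemma}\label{step}
Suppose the run of $f$ reaches an inner position $p$ with type $C$, and $C\le_{f(p)}D$. If $D$ has the outer constructor of $U_p$, the run either stops at $p$, or proceeds with components which are $\le_{f(p)}$ those of $D$. If $p$ is negative and $D=\top$, it stops.
\end{lemma}
\begin{proof}
Put $j=f(p)$, and let $H$ be the final type at $p$. Then $H^{(j)}=\Gamma_j^*(C^{(j)})$ if $p$ is positive, and $H^{(j)}=C^{(j)}$ if $p$ is negative. As $H$ is not a parameter of index less than $j$, it has the same outer form as $H^{(j)}$. Now apply inversion in $\Gamma_j$.
\end{proof}

\begin{lemma}\label{mono}
Let $f\le g$ and $A'\le_{g(\rt)}A$. Run $f$ from the source $A$, and $g$ from $A'$.
\begin{enumerate}
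\item On a branch where the first run does not fail, the second does not fail, and stops no later than the first. If they reach $p$ with types $C$ and $C'$ respectively, then $C'\le_{g(p)}C$.
\item Every leaf hidden by the first run is hidden by the second.
\item If $f$ is a solution for $A$, and $g(\ell)\le k(\ell)$ for every leaf exposed by the second run, then $g$ is a solution for $A'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is by induction along the branch. If the first run moves from $C$ to the final type $H$ at $p$, then $C\le_{g(p)}H$: promotions go up by (\ref{basic}), and its substitutions do not change $C^{(g(p))}$. So $C'\le_{g(p)}H$, and Lemma~\ref{step} applies. Parts (ii) and (iii) follow from (i) by transitivity.
\end{proof}

\subsection{Soundness and Completeness}

\begin{proposition}\label{equiv}
The following are equivalent: (a) $A\leadsto^\eps_0U$; (b) there is a solution; (c) there is a winning strategy.
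\end{proposition}
\begin{proof}
That (b) implies (c) is immediate.

Assume (c). We show, by induction from the leaves, that $C\leadsto_sU_p$ whenever the strategy is in state $(C,s)$ at $p$. Moves are covered by (C1) and (C2), and passing to the children by (C3). Stopping, and reaching a hidden leaf, are covered by (C4). At a plain leaf we use (W1) and Lemma~\ref{plain}. At an exposed leaf of index $h$, we have $s\le h$ and $C\le^-_hZ_h$. Apply Lemma~\ref{plain} to the staging $\Theta_0,\dots,\Theta_h$, in which $Z_h$ is not sealed. This gives a chain ending with $V_h=Z_h$, which we extend by copies of $Z_h$. Hence (a) holds.

Assume (a), with chain $V_0,\dots,V_m$. Call a critical leaf $\ell$ \emph{kept} if $V_j$ has the variable $U_\ell$ at position $\ell$ for all $j\ge k(\ell)$. Let $f=f_K$, where $K$ is the set of kept leaves. If $p$ is inner and $j\ge f(p)$, then $V_j$ has the same constructors as $U$ at $p$ and at all its prefixes. Subtyping in $\Phi_j$ implies subtyping in $\Gamma_j$, so $A\le_jV_j\le_{j'}V_{j'}$ for $j\le j'$.

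We claim that the run of $f$ does not fail, and that if it reaches $p$ with type $C$ then
\begin{equation}\label{inv}
C\le_j(V_j)_p\qquad\text{for all }j\ge f(\text{parent of }p),
\end{equation}
or for all $j$ if $p$ is the root. For the inductive step at an inner position $p$, apply Lemma~\ref{step} with $D=(V_{f(p)})_p$. This gives (\ref{inv}) at the children for $j=f(p)$. It extends to larger $j$ by inversion of $V_{f(p)}\le_jV_j$ along the path.

Taking $j=m$ in (\ref{inv}) gives (W1). At a kept leaf we have $f(\ell)\le k(\ell)$, and taking $j=k(\ell)$ gives (W2). It remains to show that a leaf $\ell$ which is not kept is hidden.

Put $Z=U_\ell$, and let $j$ be greatest such that $V_j$ does not have $Z$ at $\ell$, so that $k(\ell)\le j<m$. Follow the path to $\ell$ in the derivation of $\Phi_{j+1}\vdash V_j\sigma_j\leqt^\eps V_{j+1}$. Neither the instances of $\sigma_j$ nor the bounds in $\Phi_{j+1}$ mention $Z$, so the occurrence of $Z$ at $\ell$ in $V_{j+1}$ cannot be matched by $\mathsf{Refl}$. As $Z$ has bound $\top$, the path must meet $\top$ on the other side, at or above $\ell$. So if we replace this occurrence of $Z$ in each of $V_{j+1},\dots,V_m$ by a fresh local variable $Z'$, we still have a chain. The constructors at inner positions are unchanged, so the proof of (\ref{inv}) applies to the new chain. If the run reaches $\ell$ with type $C$, we get $Z'\leqt C^{(m)}$. Since $C$ does not mention $Z'$, this forces $C^{(m)}=\top$.
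\end{proof}

\subsection{The Greatest Solution}

A larger schedule gives better types, so we should lower a schedule only when an exposed leaf obliges us to.

\begin{lemma}\label{greatest}
Let $\ell_1,\dots,\ell_N$ be a maximal sequence of distinct critical leaves such that each $\ell_n$ is exposed by the run of $g_n=f_{\{\ell_1,\dots,\ell_{n-1}\}}$. If the problem has a solution, then $f^*=g_{N+1}$ is the greatest solution.
\end{lemma}
\begin{proof}
Let $f$ be a solution. We show $f\le g_n$ by induction on $n$; the schedule $g_1$ is constantly $m$. If $f\le g_n$, then $f$ does not hide $\ell_n$, by Lemma~\ref{mono}(ii). Since $f$ does not fail, it exposes $\ell_n$. So $f(\ell_n)\le k(\ell_n)$, and hence $f\le g_{n+1}$. By maximality, each leaf exposed by $g_{N+1}$ is one of the $\ell_n$. So $g_{N+1}$ is a solution by Lemma~\ref{mono}(iii).
\end{proof}

\section{Finding the Greatest Solution by Reachability}\label{reach}

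The iteration in Lemma~\ref{greatest} stores a set of leaves, and a new leaf may be exposed by the combined effect of many earlier ones. We now show that it suffices to remember one leaf at a time. The reason is that the plays which matter are ordered by the quality of their types.

\subsection{Comparing Plays}

A play is \emph{clean} if it makes no substitution at a negative position. For states at the same position, write $(C,s)\sqsubseteq(D,t)$ if $C\le_sD$. Two states are \emph{comparable} if they are related by $\sqsubseteq$ in one direction or the other. At a positive position we have:
\begin{itemize}
\item[$(*)$] If $(X,s)\sqsubseteq(D,t)$ and $X\ne D^{(s)}$, then any move from $(X,s)$ leads to a state which is still $\sqsubseteq(D,t)$.
\end{itemize}
Indeed, $\hat X\le_sD$ by inversion. If $X$ is a parameter, then also $\check X\le_{k(X)+1}\hat X$ by (\ref{basic}), and $k(X)\ge s$.

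\begin{lemma}\label{compare}
Let two plays follow the same branch, starting at the same position in states $x\sqsubseteq y$.
\begin{enumerate}
\item Suppose both are clean. At any positive inner position that both reach, their final states are comparable, and each state of either play is comparable with some state of the other.
\item Suppose the play from $y$ is clean, does not fail, and never substitutes for a parameter which the other play promotes at the same position. Then the play from $x$ is clean.
\end{enumerate}
\end{lemma}
\begin{proof}
We advance the plays together, keeping their states comparable. Let the states be $(C,s)\sqsubseteq(D,t)$ at a positive position. If the next move from $(D,t)$ is a promotion, or a substitution for a parameter of index less than $s$, we make it; this preserves the relation. Otherwise $D$ is either a non-variable, or a parameter with $D^{(s)}=D$ for which a substitution is about to be made. There are three cases.
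\begin{itemize}
\item $C$ is not a variable. Then neither is $D$, by inversion, so both states are final.
\item $C$ is a variable other than $D$. We make its move, and $(*)$ preserves the relation.
\item $C=D=Y$. We make both moves. If both are substitutions, the new states are equal. If $C$ is promoted, then $(\check Y,k(Y)+1)\sqsubseteq(\hat Y,s)$ by (\ref{basic}), so the relation is reversed.
\end{itemize}
Clean plays make no moves at negative positions, and passing to components preserves $\sqsubseteq$ by inversion. This proves (i).

Under the hypotheses of (ii), the relation is never reversed. At a negative inner position we therefore have $D^{(s)}\leqt C$, where $D$ is not a variable. So $C$ is not a variable, and the first play makes no move. If the second play stops, then $D=\top$, so $C=\top$ and the first stops too.
\end{proof}

For a parameter $Y$, let $Y^*=\Theta_0^*(Y)$. The next lemma says that to do better than promoting $Y$, a clean play must have gone past the stage of $Y$.

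\begin{lemma}\label{merge}
Let two clean plays from the same state reach a positive inner position $q$. Suppose that the first has the final state $(H,t)$ there, and that the second passes through a state $(Y,s)$ there, with $Y$ a parameter. Then either $Y^*\le_mH$, or else $t>k(Y)$ and $H\le_tY^*$.
\end{lemma}
\begin{proof}
Change the second play so that it only promotes from $(Y,s)$ onwards, and has the final state $(Y^*,s)$ at $q$. By Lemma~\ref{compare}(i), $Y^*\le_sH$ or $H\le_tY^*$. So it suffices to show that $Y^*\le_mH$ when $t\le k$, where $k=k(Y)$.

In that case the first play substitutes only for parameters of index less than $k$. Hence each of its states $(C,t')$ at $q$ satisfies $C\le_kH$ and $t'\le k$. One of these states is comparable with $(Y,s)$. If $Y\le_sC$, then $Y\le_kH$ because $s\le k$. If $(C,t')\sqsubseteq(Y,s)$, then by $(*)$ the subsequent states remain $\sqsubseteq(Y,s)$ until one of them has type $Y$. This must happen, because a non-variable is not a subtype of $Y$. So again $Y\le_kH$. As $H$ is not a variable, inversion gives $Y^*\le_kH$.
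\end{proof}

\subsection{A Graph of Obligations}

Suppose now that the source is a parameter $Y_0$, and that the root is positive and inner. We wish to know whether the greatest solution promotes $Y_0$.

\begin{definition}\label{graph}
A \emph{choice} is a pair $(q,Y)$ such that some clean play from the root passes through the parameter $Y$ at the positive inner position $q$. Let $\ell$ be a critical leaf below $q$.
\begin{itemize}
\item The choice \emph{requires} $\ell$ if $k(\ell)\le k(Y)$, and the run of the constant schedule $k(Y)$ from the source $Y$ at $q$ does not fail on the branch to $\ell$.
\item The choice \emph{guards} $\ell$ if the run of the constant schedule $m$ from the source $Y^*$ at $q$ exposes $\ell$.
\end{itemize}
The \emph{obligation graph} has the critical leaves as its vertices, with an edge from $\ell$ to $\ell'$ if some choice guards $\ell$ and requires $\ell'$. A leaf is \emph{initial} if the choice $(\rt,Y_0)$ requires it. It is \emph{terminal} if the run of the constant schedule $m$ from the root exposes it.
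\end{definition}

Informally, in order to hide a leaf we must avoid promoting at any choice that guards it, and we must then hide the leaves which that choice requires. Note that the run of the constant schedule $k(Y)$ from $Y$ makes no substitutions, since every variable that it meets has index at least $k(Y)$.

\begin{proposition}\label{criterion}
Suppose that the problem has a solution, and let $f^*$ be the greatest one. Then $f^*(\rt)\le k(Y_0)$ if and only if the obligation graph has a path, possibly of length zero, from an initial leaf to a terminal leaf.
\end{proposition}
\begin{proof}
Suppose first that $f^*(\rt)>k(Y_0)$. Call a leaf \emph{good} if the run of $f^*$ hides it and is clean on the branch to it. No terminal leaf is good, by Lemma~\ref{mono}(ii). We show that every leaf reachable from an initial one is good, using the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $(q,Y)$ require $\ell$. Suppose that the run of $f^*$ is clean on the path to $q$, and either stops above $q$, or has a final state $(H,t)$ at $q$ with $t>k(Y)$ and $H\le_tY^*$. Then $\ell$ is good.
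\end{itemize}
This is clear if the run stops above $q$. Otherwise, compare its play from $(H,t)$ towards $\ell$ with the play from $Y^*$ which only promotes. The latter does not fail, because $(q,Y)$ requires $\ell$. So the former is clean by Lemma~\ref{compare}(ii). Also $f^*(\ell)\ge t>k(Y)\ge k(\ell)$, so $\ell$ is not exposed, and is therefore hidden.

At the root, the run first moves to $(\check Y_0,k(Y_0)+1)$, which is $\sqsubseteq(Y_0^*,0)$ by (\ref{basic}). By $(*)$ the same is true of its final state. So $(\dagger)$ shows that initial leaves are good.

Now let $\ell$ be good, and let $(q,Y)$ guard $\ell$ and require $\ell'$. The run is clean on the path to $q$. If it stops above $q$, then $\ell'$ is good. Otherwise let $(H,t)$ be its final state at $q$. If $Y^*\le_mH$, then Lemma~\ref{mono}(ii), applied to the subtree at $q$, would show that the constant schedule $m$ from $Y^*$ hides $\ell$. But $(q,Y)$ guards $\ell$. So Lemma~\ref{merge} gives $t>k(Y)$ and $H\le_tY^*$, and $\ell'$ is good by $(\dagger)$.

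\medskip
Conversely, suppose that $f^*(\rt)\le k(Y_0)$. Take $\ell_1,\dots,\ell_N$ and $g_1\ge\dots\ge g_{N+1}=f^*$ as in Lemma~\ref{greatest}. None of the runs of these schedules fails, by Lemma~\ref{mono}. By Lemma~\ref{compare}(ii), if the run of $g_n$ is clean on a branch, then so is that of $g_{n'}$ for every $n'\le n$. We need a second observation.
\begin{itemize}
\item[$(\ddagger)$] Suppose that the run of $g_n$ is clean on the path to $q$, and promotes a parameter $Y$ there. Then there is $n'<n$ such that $(q,Y)$ requires $\ell_{n'}$, and the run of $g_{n'}$ is clean on the branch to $\ell_{n'}$.
\end{itemize}
Indeed, $g_n(q)\le k(Y)<m$, so there is a leaf $\ell_{n'}$ below $q$ with $n'<n$ and $k(\ell_{n'})\le k(Y)$. On the branch to this leaf, $g_n$ is at most $k(Y)$. So from $Y$ onwards its run makes no substitutions there, and coincides with the run of the constant schedule $k(Y)$. Hence $(q,Y)$ requires $\ell_{n'}$. Moreover the run of $g_n$ is clean on the whole branch, and so that of $g_{n'}$ is too.

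We now prove by induction on $n\le N$ that if the run of $g_n$ is clean on the branch to $\ell_n$, then a terminal leaf is reachable from $\ell_n$. Recall that this run exposes $\ell_n$. If it promotes no parameter on the branch, it agrees there with the run of the constant schedule $m$, and $\ell_n$ is itself terminal. Otherwise let $(q,Y)$ be its last promotion of a parameter on the branch. This is a choice. Every later variable met at $q$ has index at least $k(Y)\ge g_n(q)$ and is promoted, so the final type at $q$ is $Y^*$. From then on the run agrees, along the branch, with that of the constant schedule $m$. So $(q,Y)$ guards $\ell_n$. By $(\ddagger)$ there is an edge from $\ell_n$ to some $\ell_{n'}$ to which the induction hypothesis applies.

Finally, the run of $g_{N+1}=f^*$ promotes $Y_0$ at the root. So $(\ddagger)$ provides an initial leaf $\ell_{n'}$ such that the run of $g_{n'}$ is clean on the branch to it. A terminal leaf is reachable from this leaf.
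\end{proof}

\begin{proposition}\label{stagednl}
Staged problems, given by presentations, can be decided in \NL.
\end{proposition}
\begin{proof}
The definitions used by the target do not mention sealed variables. So $\T$ is part of the target as written, and its positions can be stored as pointers. A state $(C,s)$ is stored as $s$ and a pointer to a subterm in the presentation, which stands for $C$ after unfolding the auxiliary definitions and those of parameters of index less than $s$. Local variables are identified by de Bruijn indices, as in Lemma~\ref{compressed}. A play can therefore be followed in logarithmic space.

It follows that the properties of requiring, guarding, and being initial or terminal are decidable in logarithmic space. A choice is recognized by guessing a clean play. Hence the existence of a path in Proposition~\ref{criterion} is an \NL\ predicate of the presentation, a position $p$ and a parameter $Y$, where we take the problem with source $Y$ and target $U_p$.

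Using this predicate as an oracle, define a strategy. At negative positions it substitutes whenever possible. On meeting a parameter $Y$ at a positive position $p$, it promotes if the path exists, and otherwise substitutes. For each leaf of $\T$ in turn, we follow the play towards it, check that it does not fail, and check (W1) or (W2) as appropriate by Lemma~\ref{compressed}. This is a deterministic logarithmic-space computation with an oracle in \NL. If it accepts, the problem holds by Proposition~\ref{equiv}.

Conversely, suppose that the problem holds, and let $f^*$ be its greatest solution. We show that our strategy is the run of $f^*$, and therefore wins. They agree at negative positions, since the run does not fail. Suppose that the run reaches a positive position $p$ with type $C$, and passes through a parameter $Y$ there. The restriction $f$ of $f^*$ to the subtree at $p$ is a solution for the source $Y$. Let $g\ge f$ be the greatest solution for that source. As $C\le_{f(p)}Y$, Lemma~\ref{mono}(ii) and (iii) show that $g$ is also a solution for the source $C$. Replacing $f$ by $g$ in $f^*$ thus gives a solution of the original problem, and so $g=f$. By Proposition~\ref{criterion}, the oracle reports a path exactly when $f^*(p)\le k(Y)$, which is when the run promotes $Y$.
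\end{proof}

\section{Complexity of Typechecking}

For the lower bound, the sharing provided by the bounds in a context is already enough.

\begin{proposition}\label{hard}
Subtyping in System \ftop\ is \NL-hard, even without quantifiers. Typability is \NL-hard, even for closed $\beta$-normal terms whose annotations contain no quantifiers.
\end{proposition}
\begin{proof}
Consider graphs on the vertices $1,\dots,n$ in which $1$ and $2$ are sinks, and each $v>2$ has two successors $v_0,v_1<v$, possibly equal. Whether $1$ is reachable from $n$ is a standard \NL-complete problem, and so is its complement. Write $\neg T$ for $T\to\top$, so that $\neg S\leqt\neg T$ if and only if $T\leqt S$. Let $\Theta$ declare
\[
X_1\leqt\top,\quad W_1\leqt\top,\quad X_2\leqt\neg\top,\quad W_2\leqt\top,
\]
followed, for $v=3,\dots,n$, by
\[
X_v\leqt\neg(X_{v_0}\to\neg X_{v_1}),\qquad W_v\leqt\neg W_{v_0}\to\neg\neg W_{v_1}.
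\]
Let $J_v$ be the judgment $\Theta\vdash X_v\leqt\neg W_v$. Then $J_1$ is invalid and $J_2$ is valid. For $v>2$, inversion reduces $J_v$ to
\[
\neg W_{v_0}\to\neg\neg W_{v_1}\ \leqt\ X_{v_0}\to\neg X_{v_1},
\]
and hence to the conjunction of $J_{v_0}$ and $J_{v_1}$. So $J_n$ holds if and only if $1$ is not reachable from $n$. By Lemma~\ref{descr}, it holds if and only if the term obtained by abstracting $\lambda(x:X_n).\lambda(y:W_n).x\,y$ over $\Theta$ is typable.
\end{proof}

\begin{theorem}\label{main}
Typechecking and typability in System \ftop\ are \NL-complete. They remain so when restricted to $\beta$-normal terms.
\end{theorem}
\begin{proof}
Apply the reduction of Proposition~\ref{reduce}, recomputing parts of its output as they are needed. First check the subtyping judgments by Lemma~\ref{compressed}, and then the staged problems by Proposition~\ref{stagednl}. This takes logarithmic space with an oracle in \NL. Hardness is Proposition~\ref{hard}.
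\end{proof}

We can also settle the complexity of Laird's problem. System \fkt\ adds a quantifier $\forall^K$, which is compared with the quantifier of System \ftop\ by the rule
\[
\frac{\Theta\vdash U_0\leqt B\qquad\Theta,X\leqt B\vdash R\leqt U_1}{\Theta\vdash\forall^K(X\leqt B).R\ \leqt\ \forall(X\leqt U_0).U_1}.
\]
Laird shows that its subtyping relation has a syntax-directed presentation, which restricts to Table~\ref{subrules} on \ftop-types and contexts. He also shows that $\Theta\vdash t:T$ holds exactly when the minimal typing algorithm gives $t$ a subtype of $T$ \cite[Propositions 6.2 and 6.4]{L}. This algorithm types $\lambda$ with $\to$ and $\Lambda$ with $\forall^K$. At an application, it applies $\Theta^*$ to the type of the function, checks the argument against the left component, and returns the right component, instantiated in the case of a quantifier.

\begin{theorem}\label{kt}
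Checking \ftop-terms against \ftop-types, in \ftop-contexts, by the rules of System \fkt\ is \NL-complete.
\end{theorem}
\begin{proof}
By induction on the term, the type returned by the minimal typing algorithm is obtained from the description computed in Proposition~\ref{reduce} by performing all the substitutions, and reading $\up M$, $\Rightarrow$ and $\Pi$ as $M$, $\to$ and $\forall^K$. Type applications give rise to the same subtyping judgments as before. Comparing this type with an \ftop-type splits into the same pairs of components as in Lemma~\ref{decomp}. But the sealed variables now keep their bounds, so each staged problem $A\leadsto_0^\eps U$ is replaced by the judgment $A\le^\eps_mU$. Lemma~\ref{compressed} then gives the upper bound. The terms in Proposition~\ref{hard} involve no comparison between quantified types, so the same reduction gives the lower bound.
\end{proof}

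\section{Conclusions and Further Directions}

Subtyping in System \ftop, typechecking its $\beta$-normal terms, typechecking its terms in System \fkt, and typechecking in System \ftop\ itself are all \NL-complete. The minimal type that a term lacks can be replaced, for each target, by a greatest schedule. Any one decision made by this schedule can be recomputed when it is needed, so the schedule never has to be stored.

These results classify the problems by space, and hence by parallel time. They do not improve the exponent in the sequential bound of Xiao and Sun, and it would be interesting to know how efficiently the iteration of Lemma~\ref{greatest} can be implemented.

The upper bound uses two features of the calculus. The abstractions contributing to the type of a term lie along a single path in it. Also, every occurrence of a sealed variable in a target is written out in the input, however large the target may be. Records would remove the first feature, and type operators the second. We leave the complexity of typechecking in such extensions open.

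\begin{thebibliography}{99}

\bibitem{CW}
Cardelli, L. and P.~Wegner, \emph{On understanding types, data abstraction, and polymorphism}, Computing Surveys \textbf{17}, pages 471--522 (1985).

\bibitem{CP}
Castagna, G. and B.~C. Pierce, \emph{Decidable bounded quantification}, in: \emph{Proceedings of POPL '94}, pages 151--162 (1994). Extended version: report ECS-LFCS-94-281, University of Edinburgh.

\bibitem{CP2}
Castagna, G. and B.~C. Pierce, \emph{Corrigendum: Decidable bounded quantification}, in: \emph{Proceedings of POPL '95} (1995).

\bibitem{CG}
Curien, P.-L. and G.~Ghelli, \emph{Coherence of subsumption, minimum typing and type-checking in $\mathsf{F}_{\le}$}, Mathematical Structures in Computer Science \textbf{2}, pages 55--91 (1992).

\bibitem{G}
Ghelli, G., \emph{Complexity of kernel Fun subtype checking}, in: \emph{Proceedings of ICFP '96} (1996).

\bibitem{I}
Immerman, N., \emph{Nondeterministic space is closed under complementation}, SIAM Journal on Computing \textbf{17}, pages 935--938 (1988).

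\bibitem{JC}
Jeavons, P.~G. and M.~C. Cooper, \emph{Tractable constraints on ordered domains}, Artificial Intelligence \textbf{79}, pages 327--339 (1995).

\bibitem{KPS}
Kozen, D., J.~Palsberg and M.~I. Schwartzbach, \emph{Efficient recursive subtyping}, Mathematical Structures in Computer Science \textbf{5}, pages 113--125 (1995).

\bibitem{L}
Laird, J., \emph{Revisiting decidable bounded quantification, via dinaturality}, Electronic Notes in Theoretical Informatics and Computer Science \textbf{1} (Proceedings of MFPS 2022). arXiv:2212.04882.

\bibitem{P}
Pierce, B.~C., \emph{Bounded quantification is undecidable}, Information and Computation \textbf{112}, pages 131--165 (1994).

\bibitem{S}
Szelepcs\'enyi, R., \emph{The method of forced enumeration for nondeterministic automata}, Acta Informatica \textbf{26}, pages 279--284 (1988).

\bibitem{XS}
Xiao, M. and Y.~Sun, \emph{Typechecking without minimum types: finite bases and backward checking for $F_{<:}^{\top}$}, arXiv:2610.20356 (2026).

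\end{thebibliography}

\end{document}
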